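\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\mon}{\mathsf{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\WF}{\operatorname{WF}}

\begin{document}

\title{Closed mean-field orbits and the gap of spin-boson Lindbladians: proof and limits of the cumulant criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Macroscopic cumulants in the steady state have been proposed as a sufficient condition for a collective spin-boson Lindbladian to be gapless. We prove a condition that requires no knowledge of the steady state. One marginally stable closed mean-field orbit, distinguishable through the jump operators, forces a diverging number of eigenvalues to have polynomially small decay rates. No integrability or global stability is assumed. For a single static ensemble with generic dissipation, we deduce a stronger form of the cumulant criterion: any steady-state variance that decays more slowly than $1/N$ closes the gap as a power of $N$. We also prove that the unrestricted criterion is false. A periodically driven ensemble can have both macroscopic cumulants and a gap that stays open.
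\end{abstract}

\maketitle

Spin ensembles coupled collectively to a cavity and to a Markovian bath become classical as the number $N$ of spins grows. Their magnetizations follow mean-field (MF) equations~\cite{Benatti,Carollo}, whose solutions may oscillate forever, as in dissipative time-crystals~\cite{Iemini,Gong}. At finite $N$ the slowest relaxation is set by the Lindbladian gap. Outside solvable models~\cite{Ribeiro}, it is hard to decide whether this gap closes.

Souza, dos Prazeres and Iemini~\cite{SPI} proposed that it closes whenever a macroscopic second cumulant survives in the nonequilibrium steady state (NESS), for both static and Floquet dynamics. They observe that the limits $N\to\infty$ and $t\to\infty$ then fail to commute, and argue that a gap would make them commute. The last step needs bounds on the spectral projectors, which can grow with $N$ for a non-normal generator~\cite{Mori,Shimomura}. Later, Dutta, Zhang and Haque~\cite{Dutta} linked limit cycles and Hopf points to gapless branches, using numerics and a Fokker--Planck approximation. Tindall~\cite{Tindall} constructed oscillating modes with $O(1/N)$ residuals for a spin in a linear field and for a related pair of spins. Without normality, however, a small residual does not imply a nearby eigenvalue. In the other direction, Haga~\cite{Haga} gave numerical and heuristic evidence that chaotic driven spins keep a gap despite long-range order. To our knowledge, neither the criterion nor its failure has been proved for this class of models.

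In this work we prove the criterion, in a quantitative form, under a hypothesis on a single closed MF orbit. We show that a single static ensemble generically satisfies this hypothesis, and that without it the criterion can fail. Our main tool is the trace of the propagator, which involves no spectral projectors. Detailed proofs are in the Supplemental Material (SM).

\textbf{\textit{The model.- }} We take the model of Ref.~\cite{SPI}. It has $M$ collective spins $\mathbf S_i$ of length $S=N/2$ and, optionally, a cavity mode $a$:
\begin{align}
\mathcal L\rho&=-i[H,\rho]+\sum_\mu\mathcal D[L_\mu]\rho,\\
H&=\sum_i\boldsymbol\omega^{(i)}\!\cdot\mathbf S_i+\frac1S\sum_{i,j,\alpha,\beta}\omega^{(i,j)}_{\alpha\beta}S_i^\alpha S_j^\beta\nonumber\\
&\quad+\omega_ba^\dagger a+\frac{a+a^\dagger}{\sqrt N}\sum_i\mathbf g\cdot\mathbf S_i .
\end{align}
Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, and the interaction matrix is real and symmetric. The jump operators of ensemble $i$ are $\mathbf c_\mu\cdot\mathbf S_i/\sqrt S$, with dissipative matrix $\Gamma^{(i)}=\sum_\mu\mathbf c_\mu\mathbf c_\mu^\dagger$. The cavity has the jump operator $\sqrt{\kappa_b}\,a$ with constant $\kappa_b>0$. All couplings are independent of $N$. They are either static, or piecewise continuous and $T$-periodic. We put $f=M+1$ with a cavity and $f=M$ without.

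A \emph{mode} is a generalized eigenoperator of $\mathcal L$, or of the one-period propagator, with finite photon moments of all orders. Its decay rate is $-\mathrm{Re}\,\lambda$, or $-T^{-1}\ln|\lambda|$, where $\lambda$ is the eigenvalue. The gap $\Delta_N\ge0$ is the second smallest decay rate, counted with multiplicity. If $\Delta_N>0$ the NESS is unique, and we set
\begin{equation}
\mathcal C_N=\sum_{o}\big(\langle o^2\rangle-\langle o\rangle^2\big)_{\rm NESS}.
\end{equation}
The sum runs over the $S_i^\alpha/S$ and the quadratures of $a/\sqrt N$. By Cauchy--Schwarz, $\mathcal C_N$ bounds all their second cumulants. The criterion of Ref.~\cite{SPI} states that $\lim\mathcal C_N>0$ implies $\Delta_N\to0$.

\textbf{\textit{Closed mean-field orbits.- }} A point of the MF phase space is $x=(\mathbf m_1,\dots,\mathbf m_M,\psi)$, with unit vectors $\mathbf m_i$ and cavity amplitude $\psi=\langle a\rangle/\sqrt N$. A \emph{closed orbit} is an MF solution with $\gamma(t+P)=\gamma(t)$. Fixed points are included, and $P$ is a multiple of $T$ in the driven case. Let $\mon$ be the $2f\times2f$ matrix of the flow linearized over one period. We call $\gamma$ a \emph{sink}, \emph{marginal} or \emph{unstable} if the spectral radius of $\mon$ is below, equal to or above one. Stable limit cycles of static models are marginal, and so are centers and orbits at the threshold of an instability.

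In the coherent state $|x\rangle$, the bath receives the signal $\ell_\mu(x)=\langle x|L_\mu|x\rangle/\sqrt N$. We call $\gamma$ \emph{visible} if, for some period $P$ and some $c>0$, every MF solution $x(t)$ obeys
\begin{equation}\label{visible}
\int_0^P\big|\ell(x(t))-\ell(\gamma(t))\big|^2dt\ge c\,|x(0)-\gamma(0)|^2 .
\end{equation}
The integrand equals $\frac12\sum_i\delta\mathbf m_i\cdot\mathrm{Re}\,\Gamma^{(i)}\delta\mathbf m_i+\kappa_b|\delta\psi|^2$, with real parts taken entrywise. Since $|x-\gamma|$ shrinks at most exponentially, \emph{every closed orbit is visible when all $\mathrm{Re}\,\Gamma^{(i)}$ are positive definite}. This is the generic case. It can be reached by adding arbitrarily weak collective dephasing, which leaves the MF equations unchanged.

\textbf{\textit{Sufficient condition.- }} Put $\eta=1/(150f^3)$. Below, $c$ and $C$ are positive constants independent of $N$.

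\medskip\noindent\textbf{Theorem 1.} \emph{(i) If there is a visible marginal orbit, then for all large $N$ at least $N^\eta$ modes have decay rate at most $N^{-\eta}$.}

\emph{(ii) If there is a sink, visible or not, and $b>0$, then $\mathcal C_N\le C/N$ for all large $N$ such that $\Delta_N\ge N^{-b}$.}

\emph{In either case, for all large $N$,}
\begin{equation}\label{dichotomy}
\Delta_N\le N^{-\eta}\qquad\text{or}\qquad\mathcal C_N\le C/N .
\end{equation}

For generic dissipation, Eq.~\eqref{dichotomy} therefore holds unless every closed orbit is unstable. It needs only $N\mathcal C_N\to\infty$ to close the gap, and it gives a rate. Part (i) shows that any continuous time-crystal carried by a visible, linearly stable periodic orbit is gapless. Other attractors, including chaotic ones, may coexist with that orbit.

To prove (i), let $\Phi$ be the propagator over the time $P$, with eigenvalues $\lambda_j$. If $V_\nu$ are Kraus operators of $\Phi^k$, then
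\begin{equation}\label{trace}
\sum_j\lambda_j^k=\Tr\Phi^k=\sum_\nu|\tr V_\nu|^2 .
\end{equation}
This is the dissipative form factor~\cite{Can}. In a gapped system it is close to one once $k$ exceeds a multiple of $\ln N$, however non-normal $\Phi$ may be. The right side is a sum of nonnegative terms. We may thus keep only the histories in which a weak detector sees no deviation from the signal of $\gamma$. Visibility confines these histories near $\gamma$, where the dynamics is almost Gaussian. Their contribution is a regularized form of $1/|\det(1-\mon^k)|$. For a marginal orbit it grows as a power of $N$, at times that also grow as a power of $N$. Only a large number of slow modes can account for this.

Periodic-orbit formulas for such traces were derived semiclassically in Refs.~\cite{Braun,Gaspard}, and lower bounds on traces are a known route to resonances~\cite{Jin}. Our addition is a rigorous lower bound from one orbit, valid at polynomially long times.

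\textbf{\textit{Hermitian Lindblad operators.- }} Consider any number of static ensembles without a cavity, with real positive definite $\Gamma^{(i)}$. The MF flow is Hamiltonian. At a maximum of the energy the Hessian is semidefinite, so the linearization has purely imaginary spectrum. This fixed point is marginal, and Theorem 1(i) applies for arbitrary interactions.

\textbf{\textit{Collective spin-1/2 model.- }} For one static ensemble without a cavity, the MF equation is
\begin{equation}\label{flow}
\dot{\mathbf m}=\mathbf v(\mathbf m)=(\boldsymbol\omega+B\mathbf m)\times\mathbf m,
\end{equation}
with $B=2\omega^{(1,1)}-\mathrm{Im}\,\Gamma$. Writing $\mathrm{Im}\,\Gamma\,\mathbf m=\mathbf d\times\mathbf m$, we have $\operatorname{div}\mathbf v=-2\,\mathbf d\cdot\mathbf m$.

\medskip\noindent\textbf{Theorem 2.} \emph{The flow \eqref{flow} always has a closed orbit that is not unstable. Equation~\eqref{dichotomy} holds for every Hamiltonian of this model if $\mathrm{Re}\,\Gamma>0$. It also holds if $\mathrm{Im}\,\Gamma\ne0$ and no fixed point has a zero eigenvalue.}\medskip

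To prove the first claim, assume that all fixed points are unstable. Suppose that one of them, $\mathbf p$, has $\operatorname{div}\mathbf v\le0$. It lies in a closed hemisphere on which $\operatorname{div}\mathbf v\le0$. Each fixed point there has nonpositive trace and an eigenvalue with positive real part, so it is a hyperbolic saddle. These saddles are finite in number, and a neighborhood of the hemisphere contains no other fixed point. Tilt the hemisphere slightly, so that $\mathbf p$ is interior and the boundary has no fixed point. The indices inside then add up to at most $-1$.

Let $\mathbf e$ be the pole of the tilted hemisphere. The component of $\mathbf v$ along the boundary is $\mathbf e\cdot(\boldsymbol\omega+B\mathbf m)$. This affine function vanishes on the circle either identically or at most twice. Hence $\mathbf v$ winds $-1$, $0$ or $1$ times relative to the tangent. The index sum is one plus this number, so it is nonnegative, a contradiction. Thus $\operatorname{div}\mathbf v>0$ at every fixed point.

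The sphere has fixed area, so for each $t$ some trajectory has $\int_0^t\operatorname{div}\mathbf v\le0$. A limit of these time averages is an invariant measure with nonpositive mean divergence. One of its ergodic components has the same property. By the Poincar\'e--Bendixson theorem, this component lives on a fixed point or on a periodic orbit, and fixed points have been excluded. The periodic orbit has multipliers $1$ and $\exp\oint\operatorname{div}\mathbf v\le1$, so it is marginal. This proves the first claim. The others follow from Theorem 1, with visibility for singular $\mathrm{Re}\,\Gamma$ checked in the SM.

The last case of Theorem 2 covers the boundary time-crystal~\cite{Iemini}, with $H=\omega_xS^x$ and $L=\sqrt{\kappa/S}\,S^-$. It also covers all its extensions by quadratic interactions, away from degenerate fixed points.

Theorem 1(i) further detects gapless points that macroscopic cumulants miss. Take $\omega_x=\kappa$ and add any $\Gamma_{zz}>0$. Every trajectory then tends to $(0,1,0)$, because $m^z/(1-m^y)$ decreases at the constant rate $\kappa$. Limits of steady states are invariant measures of the flow, so $\mathcal C_N\to0$. The linearization at this point vanishes, so the gap nevertheless closes.

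\textbf{\textit{Floquet spin system.- }} Under periodic driving all closed orbits can be unstable, and the criterion can fail.

\medskip\noindent\textbf{Theorem 3.} \emph{For $M=1$ without a cavity, there are $N$-independent, piecewise constant periodic couplings, with $\Gamma(t)>0$, such that}
\begin{equation}
\liminf_{N\to\infty}\Delta_N>0\qquad\text{and}\qquad\lim_{N\to\infty}\mathcal C_N>0 .
\end{equation}
\emph{Both properties survive small changes of the couplings in each step.}\medskip

We choose the drive so that its MF map is close to Plykin's chaotic map of the sphere~\cite{Plykin}. With enough isotropic dephasing, the quantum evolution is exactly an average over random maps, most of which are close to the MF map. All sequences of such nearby maps lose memory at a common exponential rate. This keeps the gap open while the NESS spreads over the attractor. It proves that a gap and long-range order can coexist, as the numerics of Ref.~\cite{Haga} indicated for other drives. The proof establishes the existence of the drive but gives no explicit pulse sequence.

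\textbf{\textit{Conclusion.- }} We proved that one visible marginal orbit makes a collective spin-boson Lindbladian gapless. Given such an orbit or a sink, the cumulant criterion holds with the threshold lowered to order $1/N$. For a single ensemble it holds generically in the static case and can fail under driving.

The exponent $\eta$ is far from the value $1$ expected for limit cycles~\cite{Dutta}, and we do not locate the frequencies of the slow modes. We have not treated single-spin dissipation or proved a necessary condition. Static models with $f\ge2$ and no stable or marginal closed orbit also remain open.

\clearpage
\onecolumngrid
\begin{center}\large\textbf{Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

The first four sections prove Theorem 1. The last two complete Theorem 2 and prove Theorem 3. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and a star for the Heisenberg adjoint.

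\section*{Co-moving frame}

We follow Hepp's method~\cite{Hepp}. Given an MF solution $x(t)$, let $\xi$ denote the fluctuation operators $(\mathbf S_i-S\mathbf m_i)/\sqrt N$, $a-\sqrt N\psi$ and its adjoint. Then $J_\mu=L_\mu-\sqrt N\ell_\mu$ is linear in $\xi$, and
\[
\mathcal D[L_\mu]=\mathcal D[J_\mu]-i[H_\mu,\cdot\,],\qquad H_\mu=\tfrac i2\sqrt N\,(\bar\ell_\mu J_\mu-\ell_\mu J_\mu^\dagger).
\]
Up to a constant, $H+\sum_\mu H_\mu=H_1+Q$. Here $Q$ is a quadratic form in $\xi$ whose coefficients depend only on the couplings, and $H_1=\sum_i\mathbf h_i\cdot\mathbf S_i+\sqrt N(h_ba^\dagger+\bar h_ba)$. The MF equations are $\dot{\mathbf m}_i=\mathbf h_i\times\mathbf m_i$ and $\dot\psi=-ih_b$. They say that the rotations and displacement generated by $H_1$ carry $|x(0)\rangle$ to $|x(t)\rangle$.

Pass to the frame defined by this unitary, in which $|x(t)\rangle$ is the vacuum. The generator is exactly
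\[
\mathcal L_N(t)=-i[Q,\cdot\,]+\sum_\mu\mathcal D[J_\mu].
\]
Let $n_i=S-S_i^z=a_i^\dagger a_i$ be the Holstein--Primakoff numbers. Now $Q$ is quadratic, and $J_\mu$ is linear, in $a$, $a^\dagger$ and
\[
b_i=(1-n_i/N)_+^{1/2}a_i,\qquad b_i^\dagger,\qquad z_i=\min(n_i,N)/\sqrt N .
\]
The coefficients are bounded uniformly in $N$, $t$ and the trajectory. These formulas extend $\mathcal L_N$ to the Fock space of $f$ modes and leave the physical space $n_i\le N$ invariant. For a closed orbit we make the frame periodic by uniform rotations about the local $z$ axes. This adds bounded multiples of $n_i$ to $Q$.

Replacing $b_i$ by $a_i$ and $z_i$ by $0$ defines a Gaussian generator $\mathcal L_\infty$. It keeps the quadratic part of $Q$ and the linear part of $J_\mu$. Its drift is therefore the linearized MF flow.

Let $n$ be the total excitation number, $w=1+n$, and $\|\rho\|_{(p)}=\|w^p\rho w^p\|_1$. Each operator listed above shifts $n$ by at most one and is bounded by $w^{1/2}$. A commutator with $w^p$ replaces $w^p$ by a difference of order $w^{p-1}$. Hence, uniformly in $N\le\infty$,
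\begin{equation}\label{moments}
\mathcal L_N^*(w^p)=i[Q,w^p]+\tfrac12\sum_\mu\big(J_\mu^\dagger[w^p,J_\mu]+[J_\mu^\dagger,w^p]J_\mu\big)\le C_pw^p .
\end{equation}
We also use that, for a completely positive (CP) map $\Psi$,
\begin{equation}\label{cp}
\Psi^*(W'^2)\le CW^2\quad\Longrightarrow\quad\|W'\Psi(\rho)W'\|_1\le C\|W\rho W\|_1 .
\end{equation}
This holds because trace-nonincreasing CP maps contract the trace norm. Thus finite-time propagators are bounded in every norm $\|\cdot\|_{(p)}$, uniformly in $N$.

Since $1-(1-u)_+^{1/2}\le\sqrt u$, the operators $b_i-a_i$, $b_i^\dagger-a_i^\dagger$ and $z_i$ are bounded by $CN^{-1/2}w$. Therefore
\begin{equation}\label{diff}
\|(\mathcal L_N-\mathcal L_\infty)\rho\|_{(p)}\le\frac{C_p}{\sqrt N}\|\rho\|_{(p+2)},\qquad
\|(\mathcal L_N-\mathcal L_\infty)\rho\|_1\le\frac C{\sqrt N}(\tr w^3\rho)^{1/2}.
\end{equation}
The second bound holds for $\rho\ge0$ with $\tr\rho\le1$, by Cauchy--Schwarz. These estimates also justify the use of unbounded generators: truncate each oscillator as in $b_i$, and remove the truncation by Duhamel's formula.

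\section*{Trace class of the propagator}

Fix a closed orbit $\gamma$, with one-period propagator $\Phi=\Phi_N$. Put $a_0=a-\sqrt N\psi(0)$, $n_b=a_0^\dagger a_0$ and $W_\beta=e^{\beta n_b/N}$. Without a cavity, put $W_\beta=1$ and go directly to Eq.~\eqref{gain}, which is then trivial.

In the laboratory frame only two terms of $\mathcal L^*$ act on $W_\beta$. The damping $\kappa_b\mathcal D[a_0]$ gives $-\kappa_bn_b(1-e^{-\beta/N})W_\beta$. The other is a Hamiltonian $a_0Y+\mathrm{h.c.}$, where $Y$ is a spin operator with $\|Y\|\le C\sqrt N$. We have $W_\beta^{-1/2}[a_0,W_\beta]W_\beta^{-1/2}=2\sinh(\beta/2N)\,a_0$. For $2\le\beta\le4$ and large $N$, Cauchy--Schwarz then gives
\[
\mathcal L^*W_\beta\le(C-\kappa_bn_b/N)W_\beta .
\]
In particular $\mathcal L^*W_2\le C'-W_2$, so $\langle W_2\rangle$ stays bounded for all times. During a final interval of length $\min(P,2/\kappa_b)$ we can also let $\beta$ grow at the rate $\kappa_b$. By Eq.~\eqref{cp}, there is $\epsilon>0$ such that, for all $k\ge1$,
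\begin{equation}\label{gain}
\|W_{1+2\epsilon}\Phi^k(\rho)W_{1+2\epsilon}\|_1\le C\|W_1\rho W_1\|_1 .
\end{equation}

Let $X$ be the Hilbert space of physical operators with norm $\|W_{1+\epsilon}\rho W_{1+\epsilon}\|_2$. The operator $u=W_{-\epsilon}$ has $\tr u\le CN^f$. We have $\|W_1\rho W_1\|_1\le(\tr u)\|\rho\|_X$, and the superoperator $\rho\mapsto u\rho u$ has trace norm $(\tr u)^2$. Hence $\Phi^k$ is trace class on $X$, with
\begin{equation}\label{nuclear}
\|\Phi^k\|_{\rm tr}\le D:=CN^{3f}\qquad(k\ge1).
\end{equation}
The theorems of Weyl and Lidskii~\cite{Simon} give $\sum_j|\lambda_j|\le D$ and $\Tr\Phi^k=\sum_j\lambda_j^k$. Also $|\lambda_j|\le1$, since $\Phi$ is a channel.

By Eq.~\eqref{gain}, the generalized eigenspaces with $\lambda_j\neq0$ are the same in $X$ and in the space $\|W_1\rho W_1\|_1<\infty$. The latter is invariant at all times. These finite-dimensional eigenspaces therefore split into modes with decay rates $-P^{-1}\ln|\lambda_j|$.

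\section*{Marginal orbits: proof of Theorem 1(i)}

We work in the frame of $\gamma$, with Fock states $|j\rangle$ of total number $|j|$. For a CP map $\Psi$ with Kraus operators $V_\nu$, define
\[
Z_R(\Psi)=\sum_{|j|,|l|\le R}\langle j|\Psi(|j\rangle\langle l|)|l\rangle=\sum_\nu\Big|\sum_{|j|\le R}\langle j|V_\nu|j\rangle\Big|^2,\qquad Z=\lim_{R\to\infty}Z_R .
\]
At finite $N$ only physical states are summed. The matrix units are orthogonal in $X$, so $Z(\Phi^k)=\Tr\Phi^k$. Constants in this section are independent of $k$, $R$ and $\theta$.

\emph{Step 1: discarding histories.} For $0<\theta\le1$, let $\Phi_{N,\theta}$ be the one-period propagator of
\[
\mathcal L_N-\theta\sum_\mu J_\mu\cdot J_\mu^\dagger .
\]
It describes the absence of clicks in detectors of efficiency $\theta$ that monitor the $J_\mu$. It is CP and trace nonincreasing. The Dyson expansion in the removed term shows that $\Phi_N-\Phi_{N,\theta}$ is CP as well. With $\Psi_N=\Phi_N^{k-1}\Phi_{N,\theta}$, we obtain
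\begin{equation}\label{mono}
\Tr\Phi^k\ge Z(\Psi_N).
\end{equation}

\emph{Step 2: localization.} Let $E=\Psi_N^*(1)=\Phi_{N,\theta}^*(1)$ and $y=\sqrt N|x-\gamma(0)|$. We claim that, for every $p$,
\begin{equation}\label{noclick}
\langle x|E|x\rangle\le e^{-c\theta y^2}+C_p(1+y)^{-2p}.
\end{equation}
We may assume $y\ge1$. Let $\sigma(t)\le\rho(t)$ be the filtered and unfiltered evolutions of $|x\rangle\langle x|$, and put $\pi=\tr\sigma$. Then $\dot\pi=-\theta\sum_\mu\tr J_\mu^\dagger J_\mu\sigma\le0$.

Let $w_x$ be the operator $w$ in the frame of the solution $x(t)$, and put $\delta\ell=\ell(x(t))-\ell(\gamma(t))$. The jump operators of the two frames differ by $\sqrt N\delta\ell$, so
\[
\sum_\mu J_\mu^\dagger J_\mu\ge\tfrac N2|\delta\ell|^2-Cw_x .
\]
For $h>0$ we have $w_x\le h+h^{-p}w_x^{p+1}$. Moreover $\tr w_x^{p+1}\sigma\le\tr w_x^{p+1}\rho\le C_p$, by Eq.~\eqref{moments}. Thus
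\[
\dot\pi\le-\theta\big(\tfrac N2|\delta\ell|^2-Ch\big)_+\pi+C_ph^{-p}.
\]
Take $h$ to be a small multiple of $y^2$ and integrate. Visibility gives Eq.~\eqref{noclick}. The same proof works for $N=\infty$, with oscillator coherent states and the linearization of Eq.~\eqref{visible}.

The coherent states resolve the identity with a measure $dx$ that gives mass at most $Cy_0^{2f}$ to $\{y\le y_0\}$. Their occupations are binomial or Poissonian, so $\langle x|w^p|x\rangle\le C_p(1+y)^{2p}$. Since $\tr w^{-f-1}<\infty$, Cauchy--Schwarz gives
\[
\sum_{|j|>R}|\langle x|j\rangle|\le C_qR^{-q}(1+y)^{2q+f+1}.
\]
We apply the triangle inequality in the Kraus index, and then insert the resolution of the identity. For every $q$ and $N\le\infty$,
\begin{equation}\label{tail}
\big|Z(\Psi_N)^{1/2}-Z_R(\Psi_N)^{1/2}\big|\le\sum_{|j|>R}\big\|E^{1/2}|j\rangle\big\|
\le\int dx\,\langle x|E|x\rangle^{1/2}\sum_{|j|>R}|\langle x|j\rangle|\le\frac{C_q}{(\theta R)^q\,\theta^{2f}} .
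\end{equation}

\emph{Step 3: Gaussian approximation.} Let $G\ge1$ bound the linearized forward flow between any two times in $[0,kP]$. For a marginal orbit we can take $G\le Ck^{2f-1}$. Under $\mathcal L_\infty$, the quadratures $r\in\mathbb R^{2f}$ follow this linear flow and acquire Gaussian noise of covariance at most $CkG^2$. A state supported on $n\le R$, with $k\le R<N$, therefore keeps $\langle w^3\rangle\le CG^6R^3$. Filtering can only lower this unnormalized moment.

Let $|\Omega\rangle=\sum_{|j|\le R}|j,j\rangle$, so that $Z_R(\Psi)=\langle\Omega|(\Psi\otimes\mathrm{id})(|\Omega\rangle\langle\Omega|)|\Omega\rangle$ and $\langle\Omega|\Omega\rangle\le CR^f$. Use Duhamel's formula, with the Gaussian evolution acting first and the contractive finite-$N$ evolution acting last. The second bound of Eq.~\eqref{diff} also holds with the filter and the reference system. It gives
\begin{equation}\label{duhamel}
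|Z_R(\Psi_N)-Z_R(\Psi_\infty)|\le CN^{-1/2}\,k\,G^3R^{2f+3/2}.
\end{equation}

\emph{Step 4: the Gaussian trace.} We show that, for $\theta k\le1$,
\begin{equation}\label{gauss}
Z(\Psi_\infty)\ge\frac{c}{|\det(1-\mon^k)|+G^{2f}\sqrt{\theta k}} .
\end{equation}
On Wigner functions, left and right multiplication by the quadratures act as $r\pm\frac i2\mathsf J\nabla$, where $\mathsf J$ is the symplectic matrix. For linear $J$, the map $J\cdot J^\dagger$ is therefore the sum of $|J(r)|^2$, a real linear drift, a real constant, and half the diffusion term of $\mathcal D[J]$. So $\Psi_\infty$ is a Feynman--Kac operator for a linear stochastic equation. During the first period, the filter changes the drift matrix by $O(\theta)$, multiplies the diffusion by $1-\theta/2$, and inserts the weight
\[
\exp\Big[-\theta\int_0^P\Big(\sum_\mu|J_\mu(r_t)|^2+O(1)\Big)dt\Big].
\]

Append the map $\rho\mapsto e^{-\tau n}\rho\,e^{-\tau n}$. It is a further Feynman--Kac segment of duration $\tau$, with generator $\frac14\nabla^2-|r|^2+f$. The composition is trace class on $L^2$ and has a continuous Gaussian kernel. Its trace is the integral of the diagonal of that kernel. By the summability in Eq.~\eqref{tail}, this trace tends to $Z(\Psi_\infty)$ as $\tau\to0$.

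Write a path starting at $r$ as a term linear in $r$ plus a centered Gaussian noise path $\zeta$. Its endpoint is $(1-\mathsf K)r+\zeta_{\rm end}$, with $\mathsf K=1-\mon^k+O(\theta G)$. For small enough $\tau$, the weight is at least $c\,e^{-C\theta|r|^2}e^{-Y(\zeta)}$. Here $Y$ is a nonnegative quadratic form with $\mathbb EY\le C$.

Multiplying the law of $\zeta$ by $e^{-Y}$ leaves a mass of at least $e^{-C}$, by Jensen's inequality. After normalization, the new law is a centered Gaussian with smaller covariance. Its endpoint has a density $g_\Sigma$ with covariance $0<\Sigma\le CkG^2$. The trace is thus at least
\[
c\int dr\,e^{-C\theta|r|^2}g_\Sigma(\mathsf Kr)=c\,\det\!\big(2C\theta\Sigma+\mathsf K\mathsf K^{T}\big)^{-1/2}.
\]
Since $\|\mathsf K\|\le CG$, this determinant is at most $(\det\mathsf K)^2+C\theta kG^{4f}$. Also $|\det\mathsf K|\le|\det(1-\mon^k)|+C\theta G^{2f}$. This proves Eq.~\eqref{gauss}.

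\emph{Step 5: choice of parameters.} Let $e^{i\phi}$ be an eigenvalue of $\mon$, and put $k_0=\lfloor N^{1/(140f^3)}\rfloor$. By Dirichlet's approximation theorem, some multiple $k\in[k_0,k_0^2]$ of $k_0$ has $|1-e^{ik\phi}|\le2\pi/k_0$. The other eigenvalues have modulus at most one, so $|\det(1-\mon^k)|\le C/k_0$. Moreover $G\le Ck_0^{4f-2}$. Choose
\[
\theta=k_0^{-16f^2},\qquad R=k_0^{17f^2}.
\]
Equation~\eqref{gauss} gives $Z(\Psi_\infty)\ge ck_0$. The error \eqref{tail} tends to zero if $q$ is large. The error \eqref{duhamel} is at most $CN^{-1/2}k_0^{68f^3}\to0$. By Eq.~\eqref{mono}, $\Tr\Phi^k\ge ck_0$.

If $\mathcal N$ modes have decay rate at most $N^{-\eta}$, then Eq.~\eqref{nuclear} gives
\[
ck_0\le\sum_j|\lambda_j|^k\le\mathcal N+D\,e^{-(k_0-1)PN^{-\eta}} .
\]
The last term tends to zero, so $\mathcal N\ge N^\eta$ for large $N$. \hfill$\square$

The exponent improves when $\mon$ has bounded powers and the eigenvalue $1$, as for a hyperbolic stable limit cycle. Take $k\simeq N^\beta$, $\theta=N^{-\beta-2\varepsilon}$ and $R=N^{\beta+3\varepsilon}$ with small $\varepsilon$. The same steps give $\Delta_N=O(N^{-\beta}\ln N)$ for every $\beta<1/(4f+5)$.

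\section*{Sinks: proof of Theorem 1(ii)}

\emph{An almost stationary operator.} The Gaussian map $\Phi_\infty^k$ sends a characteristic function $\chi(u)$ to $\chi((\mon^T)^ku)\,e^{-u\cdot\Sigma_ku/2}$. For a sink, $\Sigma_k$ converges to the covariance of a stationary Gaussian state $\rho_0$. This limit is positive definite by the uncertainty relation. If $\chi$ is a Schwartz function with $\chi(0)=0$, all Schwartz seminorms therefore decay exponentially in $k$. These seminorms define the same topology as the norms $\|\cdot\|_{(p)}$. Hence $\mathcal R=\sum_{k\ge0}\Phi_\infty^k$ is continuous on traceless operators in this topology.

Define $\rho_{j+1}=\mathcal R(\Phi_N-\Phi_\infty)\rho_j$. By Eq.~\eqref{diff} and Duhamel's formula, $\|\rho_j\|_{(p)}=O(N^{-j/2})$ for all $p$. The sum telescopes:
\[
(\Phi_N-1)\sum_{j\le q}\rho_j=(\Phi_N-\Phi_\infty)\rho_q .
\]
Project $\sum_{j\le q}\rho_j$ onto $n\le N$ and normalize its trace. This changes it by less than any power of $1/N$. We obtain $\sigma\in X$ with $\tr\sigma=1$, $|\tr w\sigma|\le C$ and $\|\Phi\sigma-\sigma\|_1=O(N^{-q/2})$.

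By Eq.~\eqref{gain}, $\Phi\sigma-\sigma$ stays bounded with the stronger weight $W_{1+2\epsilon}$. H\"older's inequality for its matrix elements gives $\|\Phi\sigma-\sigma\|_X=O(N^{-cq})$, with $c$ independent of $q$.

\emph{Comparison with the NESS.} We use a perturbation bound of the kind known for finite-dimensional channels~\cite{Szehr}. Let $\Phi_0$ be the restriction of $\Phi$ to the traceless part of $X$. If $\Delta_N\ge N^{-b}$, its spectral radius is at most $1-\delta$, with $\delta=cN^{-b}$.

A trace-class operator $A$ obeys $\|(1-A)^{-1}\|\,|\det(1-A)|\le e^{\|A\|_{\rm tr}}$~\cite{Simon}. On the circle $|z|=1+\delta/2$, each eigenvalue of $\Phi_0$ satisfies $|1-z\lambda_j|\ge e^{-C|\lambda_j|/\delta}$. Therefore $\|(1-z\Phi_0)^{-1}\|\le e^{CD/\delta}$ on that circle. Cauchy's formula gives $\|\Phi_0^k\|\le\frac12$ for some $k\le CD/\delta^2$. All powers have norm at most $D$, so $\|(1-\Phi_0)^{-1}\|\le CD^2/\delta^2$. This is a fixed power of $N$. Now
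\[
\rho_{\rm NESS}=\sigma+(1-\Phi_0)^{-1}(\Phi\sigma-\sigma).
\]
Taking $q$ large gives $\tr w\rho_{\rm NESS}\le C$. Each macroscopic observable satisfies $[o-o(\gamma(0))]^2\le Cw/N$, so $\mathcal C_N\le C/N$. \hfill$\square$

\section*{Visibility for a single ensemble}

It remains to treat the case of Theorem 2 in which $\mathbf d\ne0$, $\mathrm{Re}\,\Gamma$ is singular, and no fixed point has a zero eigenvalue. A sink needs no visibility, so let $\gamma$ be marginal.

Since $\Gamma\ge0$, a real null vector of $\mathrm{Re}\,\Gamma$ is a null vector of $\Gamma$. It is therefore parallel to $\mathbf d$. Choose it as the $z$ axis and write $\mathbf m=(u,z)$ with $u\in\mathbb R^2$. The signal is then equivalent to $u$. By compactness, $\gamma$ is visible provided that:
\begin{itemize}
\item[(a)] no other solution has the same $u(t)$;
\item[(b)] no nonzero linearized solution has $\delta u\equiv0$.
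\end{itemize}

If $\gamma$ is a fixed point, its eigenvalues are $\pm i\Omega$ with $\Omega\ne0$. The divergence vanishes there, so $z=0$ and $u$ determines the point. The linearized flow has no invariant real direction. Thus (a) and (b) hold.

Now let $\gamma$ be nonconstant. Using $z^2=1-|u|^2$, Eq.~\eqref{flow} takes the form
\[
\dot u=U(u)-z\,\mathsf J\big[\boldsymbol\omega_\perp+(B_\perp-B_{zz})u\big].
\]
Here $U$ is a polynomial, $\mathsf J$ is the rotation by $\pi/2$, and $B_\perp$ is the $xy$ block of $B$. This block has a nonzero antisymmetric part, so the zeros of the bracket lie on a line.

Suppose that (a) fails. By analyticity the other solution is $(u,-z)$ with $z\not\equiv0$, and the bracket vanishes along $\gamma$. Then $\gamma$ is a circle in a vertical plane. Its mirror image runs through the same circle in the opposite sense, contradicting uniqueness of solutions.

If (b) fails, the tangency condition $z\,\delta z=0$ forces $\gamma$ to be the equator. This is impossible, because $\operatorname{div}\mathbf v$ has a nonzero integral over the hemisphere that it bounds. \hfill$\square$

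\section*{A gapped Floquet Lindbladian: proof of Theorem 3}

We use two classical results. Plykin~\cite{Plykin} constructed a smooth diffeomorphism $F_0$ of the sphere whose nonwandering set consists of finitely many hyperbolic sources and a mixing one-dimensional hyperbolic attractor $\Lambda$. All other points are attracted to $\Lambda$. Passing to an iterate, we assume that $F_0$ preserves orientation. By Ruelle's theorem~\cite{Ruelle}, there is a probability measure $\mu$ with support $\Lambda$ such that
\begin{equation}\label{mixing}
\int g\;\varphi\circ F_0^n\ \longrightarrow\ \mu(\varphi)\int g
\end{equation}
for smooth $g$ and $\varphi$. Integrals use normalized area. Staged classical flows with such attractors were studied numerically by Kuznetsov~\cite{Kuznetsov}.

Below, $\|\cdot\|_{H^s}$ is the Sobolev norm and $\Pi\varphi=\varphi-\int\varphi$.

\emph{Step 1: uniform loss of memory.} We claim that some iterate $F_*$ of $F_0$ has a $C^\infty$ neighborhood $\mathcal U$ with the following property. There are $s\ge1$ and $\vartheta<1$ such that, for every sequence $F_j\in\mathcal U$,
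\begin{equation}\label{memory}
\|\Pi(\varphi\circ F_n\circ\dots\circ F_1)\|_{H^{-s}}\le C\vartheta^n\|\varphi\|_{H^s}.
\end{equation}
The proof adapts the anisotropic norms of Refs.~\cite{Baladi,Faure} and the perturbation argument of Ref.~\cite{Keller}.

A diffeomorphism acts on covectors by $\tilde F(\mathbf m,\xi)=(F\mathbf m,DF^{-T}\xi)$. The directions over $\Lambda$ that annihilate the unstable bundle form an attractor $\Lambda^*$ of $\tilde F_0$. Choose an open neighborhood $O$ of $\Lambda^*$ with $\tilde F_0(\bar O)\subset O$, on whose closure covectors grow uniformly exponentially. Put $O'=\tilde F_0(O)$.

Every sufficiently long orbit segment outside $O'$ shrinks covectors by more than a factor $2$. Otherwise, a limit of time averages would be an invariant measure outside $O'$ with nonnegative mean growth. But such a measure lives over the sources or on the annihilator of the stable bundle, where covectors contract.

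Take a pseudodifferential operator $A$ of order zero with principal symbol in $[0,1]$. Require its microsupport $\WF(A)$ to lie in $O$, and $\WF(1-A)$ to be disjoint from $\overline{O'}$. For a high iterate $F_*$, and all $F$ near it:
\begin{itemize}
\item[(a)] $\tilde F$ maps $\WF(A)$ into $O'$ and stretches it by more than $2$;
\item[(b)] every covector mapped into $\WF(1-A)$ shrinks by more than $2$.
\end{itemize}

Let $\mathcal T_F\varphi=\varphi\circ F$. Conjugation by $\mathcal T_F$ composes principal symbols with $\tilde F$. Up to lower-order terms, an operator of order zero is bounded on $L^2$ by twice the supremum of its principal symbol~\cite{Hormander}. By (a), $A\mathcal T_F(1-A)$ is smoothing. Properties (a) and (b) also give
\begin{align*}
\|A\mathcal T_FA\varphi\|_{H^s}&\le2^{1-s}\|\mathcal T_F\|_{L^2}\|A\varphi\|_{H^s}+C\|A\varphi\|_{H^{s-1}},\\
\|\mathcal T_F(1-A)\varphi\|_{H^{-s}}&\le2^{1-s}\|\mathcal T_F\|_{L^2}\|\varphi\|_{H^{-s}}+C\|\varphi\|_{H^{-s-1}} .
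\end{align*}
In addition, $\|\mathcal T_FA\varphi\|_{H^{-s}}\le C\|A\varphi\|_{H^{s-1}}$ and $|\int\mathcal T_F\varphi|\le C\|\varphi\|_{H^{-s-1}}$. By interpolation, $\|A\varphi\|_{H^{s-1}}\le\varepsilon\|A\varphi\|_{H^s}+C_\varepsilon\|\varphi\|_{H^{-s-1}}$.

Fix $s$ large and set $\|\varphi\|_A=\|A\varphi\|_{H^s}+\|\varphi\|_{H^{-s}}$. Together these bounds yield
\begin{equation}\label{LY}
\|\Pi\mathcal T_F\varphi\|_A\le\tfrac14\|\varphi\|_A+C\|\varphi\|_{H^{-s-1}} .
\end{equation}
The constant involves finitely many derivatives of $F$, so it is uniform near $F_*$.

The completion of the smooth functions in $\|\cdot\|_A$ embeds compactly in $H^{-s-1}$. By Hennion's theorem~\cite{Hennion}, Eq.~\eqref{LY} then implies that the spectrum of $\Pi\mathcal T_{F_*}$ outside the disk of radius $\frac14$ consists of isolated eigenvalues of finite multiplicity. Equation~\eqref{mixing} forces the spectral projectors of eigenvalues with modulus at least one to vanish. Hence $\|(\Pi\mathcal T_{F_*})^n\|_A\le C\vartheta_0^n$ for some $\vartheta_0\in(\frac14,1)$.

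As $F\to F_*$, we have $\mathcal T_F\to\mathcal T_{F_*}$ in norm as maps $H^{-s}\to H^{-s-1}$. Fix $n$, and apply $j\le n$ operators $\Pi\mathcal T_F$ with $F\in\mathcal U$ to $\varphi$. The result has $H^{-s-1}$ norm at most $(C\vartheta_0^j+o(1))\|\varphi\|_A$ as $\mathcal U$ shrinks. Iterating Eq.~\eqref{LY}, a product of $n$ such operators has norm at most $C\vartheta_0^n+o(1)$. Choose $n$, and then $\mathcal U$, so that this is below $\frac12$. Splitting a sequence into blocks of length $n$ proves Eq.~\eqref{memory}.

Let $\mathcal J$ be the Jacobian of $F_1^{-1}$. The function $\mathcal J-1$ has zero mean and bounded $H^s$ norm. Pairing it with Eq.~\eqref{memory} gives
\begin{equation}\label{cauchy}
\Big|\int\varphi\circ F_{n+1}\circ\dots\circ F_1-\int\varphi\circ F_{n+1}\circ\dots\circ F_2\Big|\le C\vartheta^n\|\varphi\|_{H^s}.
\end{equation}
So $\bar{\mathbf m}_F=\lim_n\int F^n(\mathbf m)$ exists uniformly on $\mathcal U$ and is continuous in $F$. Since $\mu$ is not a point mass, $|\bar{\mathbf m}_{F_*}|<1$. Shrink $\mathcal U$ so that $|\bar{\mathbf m}_F|<1$ throughout.

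\emph{Step 2: choice of the drive.} We use a controllability argument in the spirit of Ref.~\cite{Agrachev}. Equation~\eqref{flow} provides, with either sign, the Hamiltonian fields $X_h$ of linear and quadratic functions $h$. It also provides the gradients of linear functions. The MF maps of piecewise constant drives thus form a group. By the Trotter and commutator formulas, the vector fields whose flows lie in its $C^\infty$ closure form a closed Lie algebra $\mathfrak g$. This algebra is invariant under rotations.

Put $m_+=m^x+im^y$. The Poisson bracket $\{m_+^l,m_+m^z\}$ is a nonzero multiple of $m_+^{l+1}$. Hence $\mathfrak g$ contains $X_h$ for every real spherical harmonic $h$, and so contains every divergence-free field. Next, $\operatorname{div}[X_h,\nabla m^z]=-2X_h(m^z)$, which for $h=m_+^l$ is a nonzero multiple of $m_+^l$. So every harmonic with $l\ge1$ is the divergence of a field in $\mathfrak g$. It follows that $\mathfrak g$ contains all smooth fields.

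Every orientation-preserving diffeomorphism of the sphere is isotopic to the identity~\cite{Smale}, and is therefore a limit of products of flows. Consequently some drive with finitely many steps has its MF map $F$ in $\mathcal U$. We are still free to choose $\mathrm{Re}\,\Gamma$, which does not affect $F$.

\emph{Step 3: an exact diffusion.} The map $V\mapsto\langle\mathbf m|V|\mathbf m\rangle$ identifies spin operators with the space $\mathcal P_N$ of spherical polynomials of degree at most $N$. Left and right multiplication by $S^\alpha$ become
\[
Sm^\alpha+\tfrac12\big(\mathbf e_\alpha-m^\alpha\mathbf m\mp i\,\mathbf e_\alpha\times\mathbf m\big)\cdot\nabla .
\]
This is checked directly for one spin-$1/2$ and extends to tensor powers by the product rule. Since $\mathcal L^*1=0$ for every $S$, the multiplication terms cancel, and exactly
\[
\mathcal L^*=\mathbf v\cdot\nabla+N^{-1}\mathcal G .
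\]
Here $\mathcal G$ is a real, $N$-independent differential operator of second order with $\mathcal G1=0$. Choosing $\mathrm{Re}\,\Gamma$ to be $\Gamma_0$ times the identity contributes $\Gamma_0\nabla^2$ to $\mathcal G$. Fix $\Gamma_0$ so large that $\Gamma>0$ and $\mathcal G$ is elliptic in every step.

Now $\mathcal L^*$ is the restriction to $\mathcal P_N$ of the generator of a smooth diffusion with noise of amplitude $N^{-1/2}$. Such a diffusion is realized by a stochastic flow of diffeomorphisms. Over a finite time, its $C^r$ distance from the noiseless flow has $p$th moment $O(N^{-p/2})$, for all $r$ and $p$~\cite{Kunita}. The Floquet propagator therefore satisfies
\[
\Phi^{*n}\varphi=\mathbb E\,\varphi\circ F_n\circ\dots\circ F_1 ,
\]
with independent, identically distributed maps $F_j$. The probability $\varepsilon_N$ that $F_j\notin\mathcal U$ decays faster than every power of $1/N$.

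\emph{Step 4: gap and cumulants.} On $\mathcal P_N$, the $H^{\pm s}$ norms differ from the $L^2$ norm by factors of at most $(N+1)^s$. Also $\|\varphi\|_\infty\le(N+1)\|\varphi\|_{L^2}$. Use Eq.~\eqref{memory} when all $F_j$ lie in $\mathcal U$, and the supremum norm otherwise. On $\mathcal P_N$ this gives
\begin{equation}\label{final}
\|\Pi\Phi^{*n}\|_{L^2}\le CN^{2s}(\vartheta^n+n\varepsilon_N).
\end{equation}
Take $n=\lceil q\ln N\rceil$ and extract the $n$th root. The spectral radius of $\Phi^*$ modulo constants is at most $\vartheta e^{2s/q}+o(1)$. Since $q$ is arbitrary,
\[
\liminf_{N\to\infty}\Delta_N\ge T^{-1}\ln(1/\vartheta)>0 .
\]

Finally, $a_n=\int\Phi^{*n}m^\alpha$ is the magnetization after $n$ periods, starting from the maximally mixed state. Equation~\eqref{cauchy} gives $|a_{n+1}-a_n|\le C[\vartheta^n+(n+1)\varepsilon_N]$. For $n=\lceil q\ln N\rceil$ with $q$ large, Eq.~\eqref{final} shows that $\Phi^{*n}m^\alpha$ is uniformly within $o(1)$ of $a_n$. The diffusion contracts the supremum norm, so $|a_\infty-a_n|=o(1)$. For fixed $n$, $a_n$ converges to its MF value as $N\to\infty$.

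These three facts show that $\langle\mathbf S/S\rangle_{\rm NESS}\to\bar{\mathbf m}_F$. Therefore
\[
\mathcal C_N=1+\frac1S-\big|\langle\mathbf S/S\rangle_{\rm NESS}\big|^2\ \longrightarrow\ 1-|\bar{\mathbf m}_F|^2>0 .
\]
The conditions $F\in\mathcal U$, $\Gamma>0$ and ellipticity are open, which gives the stated robustness. \hfill$\square$

\end{document}
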